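# Which bends break the symmetry of a nonlinear Schrödinger chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of a mirror-symmetric bent chain of nonlinear oscillators with distance-dependent coupling. We prove that a parabola of curvature $\kappa\ge1$ breaks the symmetry at large norm, for exponential and dipole–dipole couplings alike. For exponential coupling, an edge of any angle breaks it, with thresholds bounded above and away from zero uniformly in the angle. In contrast, a gentle smooth bend with a single nondegenerate curvature peak does not break the symmetry at any norm. The parabolic chain therefore has a positive critical curvature, contrary to what earlier numerical work suggests.

---

Chains of oscillators that model biopolymers and waveguide arrays are seldom straight. A bend brings distant sites closer together, and this alone binds linear waves [1]. Gaididei, Mingaleev and Christiansen [2,3] found numerically that it can also push a nonlinear excitation off the axis of symmetry. They attributed this to a double-well potential created by the bend. They reported that the threshold for asymmetric states vanishes with the curvature, and that these states always have the lower energy. Related numerical results exist for chains with one extra bond across the bend [4,5]. Rigorous results on this type of symmetry breaking concern continuum equations with a prescribed potential [6–9], while straight lattices are treated in [10,11]. We know of no proof for the curved chain itself.

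In this paper we give such proofs and show that *the effect depends on the kind of bend*. We consider
$$i\dot\psi_n+\sum_mK_{nm}\psi_m+|\psi_n|^2\psi_n=0,\qquad H=-\langle\psi,K\psi\rangle-\tfrac12\|\psi\|_4^4 .$$
The sites $\vec r_n$, $n\in\mathbb Z$, lie in a plane. Their distances $d_{nm}$ satisfy $d_{n,n+1}=1$ and $d_{-n,-m}=d_{nm}$. The coupling is $K_{nm}=J(d_{nm})$ for $n\ne m$, and $K_{nn}=0$. Here $J$ is continuous, positive and strictly decreasing, with $\sum_r rJ(r)<\infty$. This includes $J=d^{-3}$ and the *exponential coupling* $J=J_0e^{-\alpha d}$.

Let $K^0$ be the coupling of the straight chain, and put $\Lambda_0=\|K^0\|$ and $M=\|K\|$. The matrix $V=K-K^0$ has nonnegative entries. We call the chain *bent* if $V\neq0$ and the row sums of $V$ are finite and tend to zero as $|n|\to\infty$. Then $V$ is compact.

A *ground state* minimizes $H$ at fixed norm $N=\sum|\psi_n|^2$. Since $K_{nm}>0$ for $n\neq m$, it is, up to a phase, a positive solution of
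$$\Lambda\phi=K\phi+\phi^3 . \tag{1}$$
It is *even* if $\phi_{-n}=\phi_n$.

Besides the parabola $y=\kappa x^2/2$ and the edge $y=|x|\tan\theta$, we consider *gentle bends*. Take a smooth mirror-symmetric curve $\vec R(s)$, where $s$ is the arclength from the vertex. Its curvature $k\not\equiv0$ is assumed to vanish at infinity and to have bounded derivatives of all orders. We also assume
$$|\vec R(s)-\vec R(s')|\ge c\min(|s-s'|,|s-s'|^{1/2}). \tag{2}$$
Magnify the curve by $1/\kappa$, inscribe unit chords starting from the vertex, and put $g=k^2$.

Our results are the following.

- **Theorem 1 (any bent chain).** Ground states exist for all $N>0$ and have lower energy than on the straight chain. For small $N$ they are even. Put $W_n=\sum_mK_{nm}^2$ and $W_*=\sup_nW_n$. If $W_0<W_*$, *no ground state is even* for
$$N>\max\{10M,\ 4MW_*/(W_*-W_0)\}.$$
If $W_0>W_n$ for all $n\neq0$, all ground states of large norm are even.

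- **Theorem 2 (strong parabola).** If $J$ is convex and $\kappa\ge1$, then $W_1>W_0$. Hence the symmetry is broken at large $N$.

- **Theorem 3 (edge).** For exponential coupling there are $0<N_-<N_+<\infty$, *independent of* $\theta\in(0,\pi/2)$, such that all ground states are even for $N<N_-$ and none is even for $N>N_+$.

- **Theorem 4 (gentle bend).** Let the coupling be exponential.
  - (a) If $g'(s)<0$ for $s>0$ and $g''(0)<0$, there is $\kappa_0>0$ such that for $\kappa<\kappa_0$ *every ground state of every norm is even*.
  - (b) If $g(0)<\max g$, there is $C$ such that for small $\kappa$ no ground state with $N>C\kappa$ is even.

Theorem 4(a) applies to the parabola. On $Y=X^2/2$ one has $g=(1+X^2)^{-3}$. Condition (2) holds because a chord within one leg is at least $1/\sqrt2$ times its arc, while a chord across the axis with horizontal extent $L$ spans an arc of length at most $L+L^2/2$.

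*We begin with Theorem 1.* Let $E(N)$ and $E^0(N)$ be the infima of $H$ on the bent and straight chains. For $f\in C_c^\infty$ and $\psi_n=f(\varepsilon n)$,
$$\langle\psi,(\Lambda_0-K^0)\psi\rangle\le C\sum_rJ(r)\min(\varepsilon r^2,r)\to0\qquad(\varepsilon\to0).$$
Taking $f(0)=1$ gives $M>\Lambda_0$. Normalizing $\psi$ to norm $N$ gives $E^0(N)<-\Lambda_0N$, because the quartic term is then of order $\varepsilon$ and the dispersive term is $o(\varepsilon)$.

Let a minimizing sequence $\psi^j$ converge weakly to $\psi$. The Brezis–Lieb lemma [12] gives $H(\psi^j)=H(\psi)+H(\psi^j-\psi)+o(1)$. Rescaling shows that $H(\chi)>\|\chi\|^2E(N)/N$ when $0<\|\chi\|^2<N$. So the convergence is strong unless $\psi=0$.

On the straight chain, $E^0<-\Lambda_0N$ prevents $\|\psi^j\|_\infty\to0$, so we can make $\psi\ne0$ by translations. The resulting positive minimizer, used as a trial state, gives $E<E^0$. As $V$ is compact, this excludes $\psi=0$ on the bent chain.

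Ground states have three properties that we use repeatedly. First, (1) gives
$$M\le -E(N)/N<\Lambda\le M+N. \tag{3}$$
Second, $K^0$ and the quartic term are translation invariant, so
$$\langle\phi,V\phi\rangle\ge\langle\phi',V\phi'\rangle\quad\text{for every translate }\phi'\text{ of }\phi. \tag{4}$$
Third, with $\tilde\phi_n=\phi_{-n}$, the odd sequence $o=\phi-\tilde\phi$ solves
$$(\Lambda-K-\phi^2-\phi\tilde\phi-\tilde\phi^2)\,o=0. \tag{5}$$

By the Perron–Frobenius theorem, $M$ is a simple isolated eigenvalue with an even eigenvector. Thus the top $M_{\rm odd}$ of the spectrum of $K$ on odd sequences is below $M$. By (3) and (5),
$$\phi\text{ is even if }3N\le M-M_{\rm odd}. \tag{6}$$

Now let $N\ge10M$. Let $\phi$ be maximal at the site $a$, and put $t=N-\phi_a^2$. Comparison with a one-site state gives $N^2/2\le MN+N\phi_a^2/2$, that is, $t\le2M$. In particular, an even ground state has $a=0$. Separating the site $a$, we get
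$$-H(\phi)\le\frac{N^2}2+2\sqrt{NW_at}-(N-M-t)t\le\frac{N^2}2+\frac{NW_a}{N-3M}.$$
The trial state $(N-W_n/N)^{1/2}\delta_n+N^{-1/2}K\delta_n$ has $-H\ge N^2/2+W_n(1-2W_n/N^2)$. Since $W_n\le M^2$, it follows that
$$W_a\ge(1-4M/N)\,W_* .$$
This proves the assertion for $W_0<W_*$.

The numbers $W_n$ are at least their straight-chain value and tend to it as $|n|\to\infty$. So a strict maximum at $n=0$ forces $a=0$ for large $N$. Then $\Lambda\ge\phi_0^2\ge8M$, while the potential in (5) is at most $3t\le6M$ away from $n=0$. Hence $o=0$, and Theorem 1 is proved.

*For the parabola the criterion can be checked by plane geometry.* Write $\vec r_n=(x_n,y_n)$ and $\vec e_n=\vec r_n-\vec r_{n-1}=(\cos\theta_n,\sin\theta_n)$. Then $0<\theta_1<\theta_2<\dots<\pi/2$, and we put $\beta_n=\theta_{n+1}-\theta_n$. The chain is bent in the above sense by dominated convergence. Indeed, $\beta_n\to0$, we have $d_{nm}\ge|n-m|/\sqrt2$ within one leg, and $d_{n,-m}\ge\max(x_n,y_1|n-m|)$ across the legs.

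The function $J(d)^2$ is convex and strictly decreasing in $d^2$. To prove $W_1>W_0$ it is therefore enough to show, for $r\ge2$, that
$$\Xi_r:=\tfrac12\left(d_{1,1+r}^2+d_{1,1-r}^2\right)-d_{0,r}^2<0 .$$
Expanding the squares gives
$$\Xi_r=2+\sum_{i=1}^r\vec e_i\cdot(\vec e_{r+1}-\vec e_r)-\vec e_1\cdot(\vec e_r+\vec e_{r+1})-2y_1y_{r-1}.$$
Every term of the sum is negative. Keeping only $i=1$, we find
$$\Xi_r<2-2Z_r,\qquad Z_r=y_1y_{r-1}+\cos(\theta_r-\theta_1).$$

From $\tan\theta_n=\kappa(x_{n-1}+x_n)/2$ we obtain $\kappa=2y_1/x_1^2$ and
$$\sin\beta_n=\tfrac\kappa2\cos\theta_n\cos\theta_{n+1}(\cos\theta_n+\cos\theta_{n+1}).$$
Put $\omega=\cos\theta_2/\cos\theta_1$. Then $\sin\beta_1=x_1y_1\omega(1+\omega)$ and $\omega+y_1^2\omega(1+\omega)=\cos\beta_1<1$. For $\kappa\ge1$ we have $y_1^2\ge3-2\sqrt2>0.17$, so $\omega<0.77$ and $\omega(1+\omega)<\sqrt2$. Thus $\sin^2\beta_1<2x_1^2y_1^2<1-x_1^4$, which gives $Z_2=y_1^2+\cos\beta_1>1$.

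For $r\ge2$ we have $\sin\beta_r<2x_1y_1\omega^3<0.92\,x_1y_1\le0.46$. It follows that $\beta_r<\theta_1$ and $2\sin(\beta_r/2)<y_1$. Therefore
$$Z_{r+1}-Z_r=y_1\sin\theta_r-2\sin(\beta_r/2)\sin(\theta_r+\beta_r/2-\theta_1)>0 .$$
All $Z_r$ exceed 1, which proves Theorem 2.

*From here on the coupling is exponential. We turn to the edge.* Put $\sigma=\sin\theta$. The only distances changed by the edge are $d_{-n,m}^2=(n+m)^2-4nm\sigma^2$ with $n,m\ge1$. So $V_{-n,m}$ is a convex function of $\sigma^2$ vanishing at zero. Its values at $\sigma^2=1$ and $\sigma^2=\frac12$, and its slope at zero, give
$$\|V\|\le(J_0+\Lambda_0)\sigma^2,\qquad V_{-n,m}\le2J_0\sigma^2e^{-\alpha(n+m)/\sqrt2}\ \ (\sigma^2\le\tfrac12),\qquad V_{-1,1}\ge\alpha J(2)\sigma^2. \tag{7}$$
In particular, $M\le J_0+2\Lambda_0$.

Let $\phi$ be an even ground state with $N\ge10M$, and put $\chi=\phi-\phi_0\delta_0$. Pairing (1) with $\chi$ gives $(\Lambda-M-t)t\le\phi_0\sqrt{W_0t}$, so $t\le4\phi_0^2W_0/N^2$. Equations (1) and (3) also give $\phi_2\ge J(2)\phi_0/(1.1N)$. The vertex row of $V$ vanishes. Hence (4), with a shift by one site, yields
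$$2V_{-1,1}\phi_0\phi_2\le\langle\chi,V\chi\rangle\le\|V\|\,t .$$
By (7) the factor $\sigma^2$ cancels, leaving $N\le2.2\,(J_0+\Lambda_0)W_0/(\alpha J(2)^2)$. Since $W_0$ does not depend on $\theta$, this provides $N_+$.

For $n,m\ge1$ with $n\ne m$ we have $0\le K_{nm}-K_{n,-m}\le K^0_{nm}$, and for $n=m$ this difference is negative. Hence $M_{\rm odd}\le\Lambda_0$. As $M$ increases with $\theta$, (6) provides $N_-$ uniformly for $\theta$ bounded away from zero. To finish Theorem 3 it remains to exclude non-even ground states along sequences with $\theta\to0$ and $N\to0$. We do this together with Theorem 4.

*Weak bends require three preparations.* For a positive definite operator $A$ let
$$S(A)=\inf_\psi\ \langle\psi,A\psi\rangle/\|\psi\|_4^2 .$$
An *optimizer* is a real minimizer normalized by $A\phi=\phi^3$, so that $\|\phi\|_4^2=S(A)$. Ground states are optimizers for $A=\Lambda-K$, as observed in the continuum in [13]. Indeed, for $\psi$ of norm $N$,
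$$\tfrac12\left(\frac{\langle\phi,A\phi\rangle}{\|\phi\|_4^2}\right)^2=H(\phi)+\Lambda N\le\langle\psi,A\psi\rangle-\tfrac12\|\psi\|_4^4\le\tfrac12\left(\frac{\langle\psi,A\psi\rangle}{\|\psi\|_4^2}\right)^2 .$$

The first preparation adapts the Fourier rearrangement of [14,15] to the lattice.

**Lemma 1.** *Let $A=\Lambda-K^c$ be positive definite, where $K^c$ is convolution with an even summable sequence that is positive away from zero. Then $A$ has a positive optimizer. Each one is an integer translate of an even optimizer $P$ with a strict maximum at $0$, and $A-3P^2$ is positive definite on odd sequences.*

*Proof.* A minimizing sequence, suitably translated, has a nonzero weak limit, and the Brezis–Lieb lemma excludes splitting. Passing to the modulus shows that optimizers have one sign.

Let $\phi>0$ be an optimizer. Then $\phi=A^{-1}\phi^3\in\ell^1$, so $f=|\hat\phi|$ is continuous on the circle. Define $P$ by $\hat P=f$. The quadratic form has the same value at $P$ and $\phi$. Moreover,
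$$\|\phi\|_4^4=\int\hat\phi_1\hat\phi_2\hat\phi_3\hat\phi_4\le\int f_1f_2f_3f_4=\|P\|_4^4 ,$$
where $f_i=f(p_i)$ and we integrate over $p_1+\dots+p_4=0 \pmod{2\pi}$ with normalized Haar measure. So equality holds, and $\hat Af=f*f*f$.

The set $\{f>0\}$ is therefore an open subgroup of the circle, hence the whole circle. Equality then forces $\hat\phi/f$ to be a character, so $\phi$ is a translate of $P$. Positivity of $f$ gives the strict maximum.

For real odd $o$ write $\hat o=if\vartheta$, with $\vartheta$ real and odd. Using $\hat Af=f*f*f$,
$$\langle o,(A-3P^2)o\rangle=\frac14\int f_1f_2f_3f_4\,(\vartheta_1+\dots+\vartheta_4)^2\ge(\min f)^4\|\vartheta\|^2 .$$
The last step holds because the $p_i$ are pairwise independent and $\vartheta$ has mean zero. ∎

The second preparation describes the couplings of a gentle bend. Put $v_r(\xi)=V_{\xi-r/2,\,\xi+r/2}$ for $\xi\in\mathbb Z+r/2$, and $j_r=\alpha J(r)(r^3-r)/24$. Let $\xi_r=0$ for even $r$ and $\xi_r=\frac12$ for odd $r$.

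**Lemma 2.** *As $\kappa\to0$, uniformly in $r$ and $\xi$,*
$$v_r(\xi)=\kappa^2\left[j_r\,g(\kappa\xi)+o(1)\,r^{-7}\right], \tag{8}$$
$$v_r(\xi)-v_r(\xi_r)=\kappa^4(\xi^2-\xi_r^2)\left[\tfrac12j_r\,g''(0)+e\,r^{-7}\right],\qquad |e|\le o(1)+C\min(1,\kappa|\xi|). \tag{9}$$

*Proof.* Let $s_n$ be the arclength coordinate of $\kappa\vec r_n$ on $\vec R$. By the implicit function theorem, $s_{n+1}-s_n=\kappa+O(\kappa^3)$. Also, the turning angle at the site $n$ is $\beta_n=\kappa b(s_n,\kappa)$, where $b$ has bounded derivatives and $b(s,0)=k(s)$. Hence its finite differences satisfy
$$\Delta^l\beta_n=\kappa^{l+1}\left[k^{(l)}(s_n)+O(\kappa)\right],\qquad l=0,1,2.$$

The square of an $r$-step chord is $\sum_{i,i'}\cos(\theta_i-\theta_{i'})$, summed over its bonds. So $v_r$ is an even smooth function of $r-1$ consecutive turning angles, vanishing at zero. For equal angles the chord is $\sin(r\beta/2)/\sin(\beta/2)$. The quadratic Taylor term therefore has coefficients that sum to $j_r$.

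For $r\le\kappa^{-1/2}$, the $l$-th derivatives of the Taylor remainder are $O(\kappa^{4-l}r^Ce^{-\alpha r})$. The remainder thus contributes $O(\kappa^4r^Ce^{-\alpha r})$ to $v_r$ and $O(\kappa^6r^Ce^{-\alpha r})$ to its second difference. Since $g$ and $g''$ are uniformly continuous and vanish at infinity, their argument $s_n$ may be replaced by $\kappa n$. The quadratic term then gives (8) and
$$\Delta^2v_r(\xi)=\kappa^4\left[j_r\,g''(\kappa\xi)+o(1)\,r^{-7}\right].$$

For $r>\kappa^{-1/2}$, condition (2) gives $v_r\le J_0e^{-c\sqrt r}\le C\kappa^5r^{-7}$. The same bound holds for $j_r$, so both formulas persist. Summing the second formula twice from $\xi_r$, and using that $v_r$ is even, gives (9). ∎

The third preparation controls tails and locates the peak. Write $\langle x\rangle=1+|x|$ and let $0<h\le1$. The Fourier transform gives
$$(\Lambda-K^0)^{-1}_{nm}=\frac{1}{\Lambda+J_0}\left[\delta_{nm}+\frac{\cosh\alpha-\cosh\mu}{\sinh\mu}\,e^{-\mu|n-m|}\right],\qquad\cosh\mu=\cosh\alpha-\frac{J_0\sinh\alpha}{\Lambda+J_0}. \tag{10}$$
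We combine this with the following *tail estimate*. Suppose that $u$ is bounded and
$$|u_n|\le(T|u|)_n+C\langle hn\rangle^{-5},\qquad T_{nm}\ge0,\qquad\|T\|_h:=\sup_n\sum_mT_{nm}\langle h(n-m)\rangle^5\le\tfrac12 .$$
Then iteration gives
$$|u_n|\le2C\langle hn\rangle^{-5}. \tag{11}$$

**Lemma 3.** *Under the hypotheses of Theorem 4(a), take a sequence of ground states and integers $a$, with $\kappa/h\to0$. For $n\neq m$ let $w_{nm}$ be a fixed positive multiple of $\phi_{n+a}\phi_{m+a}$, and put $y=h(n+m)/2$. Suppose that $w_{nm}\le Ch\langle hn\rangle^{-5}\langle hm\rangle^{-5}$, and that the measures $\sum j_{|n-m|}w_{nm}\delta_y$ converge weakly to a nonzero even measure. Then $ha\to0$.*

*Proof.* For each $r$ we have $\sum_{|n-m|=r}w_{nm}\langle y\rangle^3\le C$, which justifies the limits below. By (4),
$$\sum_{n\ne m}(V_{n+a,m+a}-V_{nm})\,w_{nm}\ge0. \tag{12}$$
Suppose $\kappa a\to s\ne0$ along a subsequence, where $s$ may be infinite. Dividing (12) by $\kappa^2$ and using (8) gives $g(s)\ge g(0)$, which is false. So $\kappa a\to0$.

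Suppose next that $|ha|\ge c>0$ along a subsequence. Dividing (12) by $\kappa^4a^2$ and using (9), we get
$$\tfrac12g''(0)\sum j_{|n-m|}w_{nm}\left(1+\frac{2y}{ha}\right)\ge o(1).$$
The limiting measure is even, so the left side has a negative limit. This is a contradiction. ∎

*We now prove Theorem 4(a) and the rest of Theorem 3.* Suppose there are non-even ground states along a sequence of gentle bends with $\kappa\to0$, or of edges with $\theta,N\to0$. Then $\|V\|\to0$. Passing to subsequences throughout, let $\Lambda\to\Lambda_*\in[\Lambda_0,\infty]$. For edges, (3) gives $\Lambda_*=\Lambda_0$. We denote by $a$ a site where $\phi$ is maximal. There are three regimes.

*In the first regime the state is narrow: $\Lambda_*>\Lambda_0$.* The sequence $\psi_n=\phi_{n+a}/\sqrt\Lambda$ is an optimizer for an operator that converges in norm to $A_*=1-K^0/\Lambda_*$. It is bounded in $\ell^2$. Also $c\|\psi\|^2\le\|\psi\|_4^4\le\psi_0^2\|\psi\|^2$, so it has a nonzero weak limit $P$, and $A_*P=P^3$. Then
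$$S(A_*)\le\|P\|_4^2\le\lim\|\psi\|_4^2=S(A_*).$$
So $P$ is an optimizer and the convergence is strong. If $\Lambda_*<\infty$, then $P$ is even by Lemma 1. If $\Lambda_*=\infty$, then $A_*=1$ and $P=\delta_0$.

We apply (11) with $h=1$ to the equation for $\psi$, inverting $1-K^0/\Lambda$ by (10). The operator $T$ contains the translated $V$ and the potential $\psi^2$ outside a large fixed interval, and both are small. Thus $\psi_n\le C\langle n\rangle^{-5}$.

If $\Lambda_*=\infty$, we also use $(1-\psi_m^2)\Lambda\psi_m=\sum_nK_{m+a,n+a}\psi_n$. For $m\neq0$ it gives $\Lambda\psi_m\le C\langle m\rangle^{-5}$ and $\Lambda\psi_m\to J(|m|)$.

In both cases Lemma 3 applies to $w_{nm}=\Lambda\psi_n\psi_m$, so eventually $a=0$. The operator in (5), divided by $\Lambda$, then converges in norm to $A_*-3P^2$. This limit is positive definite on odd sequences, so $o=0$, a contradiction.

*When $\Lambda_*=\Lambda_0$ we pass to the continuum.* Put
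$$D=\sum_{r\ge1}r^2J(r),\quad\Lambda-\Lambda_0=Dh^2,\quad\phi=\sqrt D\,hu,\quad A_h=\frac{\Lambda-K^0}{Dh^2},\quad B=\frac V{Dh^2}.$$
From now on we use the bilinear product $(u,v)=h\sum u_nv_n$, and all $\ell^p$ norms carry the weight $h$. Then $u$ is an optimizer for $A_h-B$.

The norm $\|u\|_X^2=(\bar u,A_hu)$ is uniformly equivalent to the $H^1$ norm of the linear interpolant of $u$ on $h\mathbb Z$. Bounded sequences therefore have subsequences that converge weakly and locally uniformly. By Taylor's formula, $A_h$ acts on samples of a Schwartz function $f$ as $f-f''$, with an $o(1)$ error in $\ell^2$. By (10), $0\le(A_h^{-1})_{nm}\le Che^{-h|n-m|/2}$. We identify smooth functions with their samples, and write $Q=\sqrt2\,\mathrm{sech}\,x$.

Let $\eta=\kappa/h$ for gentle bends and $\eta=\sum_{n,m}V_{nm}/(Dh)$ for edges. Put $\gamma=2\sum_rj_r/D$. If $\eta\to\eta_*<\infty$, then (7) and (8) show that $(v,Bu)\to\int q\,v_*u_*$ for sequences with weak limits $u_*,v_*$, where
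$$q=\gamma\eta_*^2\,g(\eta_*x)\qquad\text{or}\qquad q=\eta_*\delta(x). \tag{13}$$
In fact $\eta$ is always bounded. For $\eta_*=1$, the form $\int(f'^2-qf^2)$ is negative on some wide test function $f$. The trial state $f(\eta hn)$ then gives $M-\Lambda_0\ge c(\eta h)^2$, while $M-\Lambda_0<Dh^2$ by (3).

We also need the following fact. *If $B'\to0$ as a symmetric form on $X$, and $u$ is a positive optimizer for $A_h-B'$ with its maximum at $0$, then*
$$\|u-Q\|_X\to0,\qquad S(A_h-B')\to\|Q\|_4^2. \tag{14}$$
Indeed, testing with $Q$ gives $\limsup\|u\|_4^2\le\|Q\|_4^2$. As in the first regime, $u$ is bounded and $u_0\ge c$. Its weak limit is a positive solution of $-u''+u=u^3$ with its maximum at zero, so it equals $Q$. Fatou's lemma and the equation give convergence of the norms, and (14) follows.

*In the second regime the bend matters in the limit: $\eta_*>0$.* Let $S_q\ge0$ be the infimum of $\int(f'^2+f^2-qf^2)/\|f\|_4^2$ over $H^1$. Test functions give
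$$\limsup\|u\|_4^2\le S_q<\|Q\|_4^2 .$$
The identity $\|u\|_X^2=(u,Bu)+\|u\|_4^4$ shows that $u$ is bounded. Otherwise $u/\|u\|_X$ would tend weakly to zero, and the identity would give $1=o(1)$.

The weak limit $u_*$ solves the limiting equation. If $u_*\ne0$, Fatou's lemma shows as before that it is an optimizer and that $u\to u_*$ in $L^4$, hence uniformly. If $u_*=0$, then $S(A_h)\|u\|_4^2\le\|u\|_4^4+o(1)$. With (14) and $S_q<\|Q\|_4^2$, this forces $\|u\|_X\to0$.

The function $u_*$ is even. For smooth $q$ this follows from the strict rearrangement inequality [12, Theorem 3.4]. For the delta potential, rearrangement gives $u_*(0)=\max u_*$. On each half-line $u_*$ is then a monotone piece of a translate of $Q$, and so is determined by $u_*(0)$.

Normalize $o$ in $X$. By (5) and (13), it has a nonzero odd weak limit $o_*$ with
$$Lo_*=0,\qquad L=-\partial_x^2+1-q-3u_*^2 .$$
If $u_*=0$, then $L\ge0$, and a zero mode has one sign and cannot be odd. If $u_*\ne0$, minimality gives $L\ge0$ on odd functions, so we may take $o_*>0$ for $x>0$. There $Lu_*'=q'u_*$, and integration by parts yields
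$$\int_0^\infty q'u_*o_*\,dx+u_*'(0+)\,o_*'(0)=0 .$$
For a gentle bend the first term is negative and the second vanishes. For an edge the first vanishes, and the second is negative because $u_*'(0+)=-\eta_*u_*(0)/2$. Both cases are impossible.

*In the third regime the state is an almost free soliton: $\eta\to0$.* By (14), $u_{\cdot+a}\to Q$ in $X$. By (7) and (8), $\|A_h^{-1}B\|_h\to0$, so the tail estimate (11) holds for $u_{\cdot+a}$ as in the first regime.

For a gentle bend, Lemma 3 with $w_{nm}=hu_{n+a}u_{m+a}$ gives $ha\to0$. For an edge, (4) and (7) give $Q(\lim ha)^2\ge Q(0)^2$, with the same conclusion. Thus $\|u-Q\|_X\to0$.

It remains to exclude an arbitrarily small displacement. Here the bend competes with the Peierls–Nabarro potential of the lattice, and either may dominate. We use a reduction of Floer–Weinstein type [16], arranged so that the lattice potential enters only through its sign.

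Write $B=B^c+\zeta Y$ as follows.

- For an edge, $B^c=0$ and $\zeta=\eta$.
- For a gentle bend, $B^c_{nm}=v_r(\xi_r)/(Dh^2)$ with $r=|n-m|$, $B^c_{nn}=0$, and $\zeta=\eta^4$.

The operator $B^c$ is translation invariant and tends to zero. Put
$$A^\tau=A_h-B^c-\tau\zeta Y\quad(0\le\tau\le1),\qquad Q_b=Q(\cdot+b),\qquad z_b=Q_b' .$$
For small complex $b$ consider the system
$$A^\tau U-U^3=\lambda z_b,\qquad(U,z_b)=0. \tag{15}$$

The linear map $(w,\lambda)\mapsto\big((A_h-3Q^2)w-\lambda z_0,\ (w,z_0)\big)$ from $X\times\mathbb C$ to $X^*\times\mathbb C$ has a uniformly bounded inverse. It is Fredholm of index zero, so it suffices to exclude normalized approximate null vectors. Their weak limit satisfies $(-\partial_x^2+1-3Q^2)w=\lambda Q'$ and $\int wQ'=0$. The kernel of this operator is spanned by $Q'$, so the limit has $\lambda=0$ and $w=0$. Then $(\bar w,Q^2w)\to0$, which forces $\|w\|_X\to0$, a contradiction.

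The contraction principle now gives small fixed radii $\rho'\ll\rho$ with the following property. For $|b|\le\rho'$, system (15) has a unique solution $(U(\tau,b),\lambda)$ within distance $\rho$ of $(Q,0)$. This solution is smooth in $\tau$, holomorphic in $b$, and real for real $b$. By uniqueness, $U(\tau,-b)$ is the mirror image of $U(\tau,b)$.

The pair $(Q_b,0)$ solves (15) up to $o(1)$, so $\|U(\tau,b)-Q_b\|_X\to0$ uniformly. Since $|U|\le Q+C\rho$ with $\rho$ small, the tail estimate (11) also holds for $U$, uniformly in $\tau$ and $b$. By (9) and (7), the even holomorphic functions
$$\Phi(b)=\int_0^1(U,YU)\,d\tau$$
therefore converge uniformly on the disc. For gentle bends and edges, respectively, the limits are
$$\tfrac12\gamma g''(0)\int(x^2+b^2)Q^2\,dx\qquad\text{and}\qquad Q(b)^2 .$$
Both have a negative second derivative at $b=0$. By Cauchy's estimates, on a fixed real interval around zero we eventually have
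$$\Phi(b)<\Phi(0)\qquad(b\ne0). \tag{16}$$

For real $b$ define $F_\tau(b)=\frac12(U,A^\tau U)-\frac14\|U\|_4^4$. Pairing (15) with $U$ gives $(U,A^\tau U)=\|U\|_4^4$, and hence
$$F_\tau(b)\ge\tfrac14S(A^\tau)^2. \tag{17}$$
Differentiating in $\tau$ and using $(\partial_\tau U,z_b)=0$ gives the exact identity
$$F_1(b)=F_0(b)-\tfrac12\zeta\,\Phi(b).$$

By Lemma 1, $A^0$ has an even optimizer with its maximum at zero. By (14) and uniqueness, this optimizer is $U(0,0)$. So (17) gives $F_0(b)\ge F_0(0)$, which is all we need to know about the lattice potential.

Since $u\to Q$, the intermediate value theorem gives real $b\to0$ with $(u,z_b)=0$. Then $u=U(1,b)$, and $b\ne0$ because $u$ is not even. By (16) and (17),
$$\tfrac14S(A^1)^2=F_1(b)>F_0(0)-\tfrac12\zeta\,\Phi(0)=F_1(0)\ge\tfrac14S(A^1)^2 .$$
This contradiction completes the proofs of Theorems 3 and 4(a).

*Theorem 4(b) follows from the same limits.* Suppose there are even ground states with $\kappa\to0$ and $N/\kappa\to\infty$. A trial state of width proportional to $1/N$, together with (3) and the monotonicity of $E^0(N)/N$, gives $\Lambda-\Lambda_0\ge c\min(N^2,1)$. So we are in the first or the third regime.

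The convergence and tail estimates in those regimes did not use the shape of $g$. Since $\phi_{-a}=\phi_a$, they show that $ha$ is bounded, with $h=1$ in the first regime. Hence $\kappa a\to0$. Now translate the peak to a site $a'$ such that $\kappa a'$ tends to a maximum point of $g$. By (8) this increases $\langle\phi,V\phi\rangle$, which contradicts (4).

To conclude, curvature-induced symmetry breaking does occur for the true ground states of the chain. At large norm it is decided by the sum of *squared* couplings $W_n$, rather than by the potential $-\sum_mK_{nm}$ used in [2]. Every edge breaks the symmetry, and so does every parabola with $\kappa\ge1$, but a sufficiently weak parabola never does. Asymmetric stationary states may still exist on a weak parabola, but they have strictly higher energy than the even ground state. The vanishing threshold reported in [2,3] therefore cannot describe a transition of the ground state, although such a threshold does occur when the curvature peaks away from the vertex. Our $\kappa_0$ comes from compactness and is not explicit. We have not settled the range $\kappa_0\le\kappa<1$, the uniqueness of the transition in $N$, or the analogue of Theorem 4 for dipole–dipole coupling.

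## References

[1] P. Exner, *Bound states of infinite curved polymer chains*, arXiv:math-ph/0010046.

[2] Yu. B. Gaididei, S. F. Mingaleev and P. L. Christiansen, Phys. Rev. E **62**, R53 (2000); arXiv:patt-sol/9907003.

[3] P. L. Christiansen, Yu. B. Gaididei and S. F. Mingaleev, *Effects of finite curvature on soliton dynamics in a chain of nonlinear oscillators*, arXiv:cond-mat/0003146.

[4] Yu. S. Kivshar, P. G. Kevrekidis and S. Takeno, Phys. Lett. A **307**, 287 (2003).

[5] J. Cuevas and P. G. Kevrekidis, *Breather statics and dynamics in Klein–Gordon chains with a bend*, arXiv:nlin/0308022.

[6] W. H. Aschbacher, J. Fröhlich, G. M. Graf, K. Schnee and M. Troyer, J. Math. Phys. **43**, 3879 (2002).

[7] R. K. Jackson and M. I. Weinstein, J. Stat. Phys. **116**, 881 (2004).

[8] E. Kirr, P. G. Kevrekidis, E. Shlizerman and M. I. Weinstein, SIAM J. Math. Anal. **40**, 566 (2008).

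[9] E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).

[10] M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[11] M. Jenkinson and M. I. Weinstein, *Discrete solitary waves in systems with nonlocal interactions and the Peierls–Nabarro barrier*, arXiv:1601.04598.

[12] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001).

[13] S. Dovetta, E. Serra and P. Tilli, *Action versus energy ground states in nonlinear Schrödinger equations*, arXiv:2107.08655.

[14] E. Lenzmann and J. Sok, *A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order*, arXiv:1805.06294.

[15] L. Bugiera, E. Lenzmann and J. Sok, *On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs*, arXiv:1908.06774.

[16] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986).
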